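\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\HdR}[1]{H^{#1}_{\mathrm{dR}}}
\newcommand{\Hcris}[1]{H^{#1}_{\mathrm{cris}}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Crystalline Torelli theorems for inseparable covers of surfaces}
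\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. We prove a global Torelli theorem for the Zariski surfaces $z^p=f(x_0,x_1,x_2)$ of general type, where $f$ has nondegenerate critical points. In every degree and every characteristic, such a surface is determined by its polarized N\'eron--Severi lattice and the position of this lattice in crystalline cohomology. This extends the Torelli theorem for supersingular K3 surfaces to families of arbitrarily large geometric genus, along which the Artin--Mazur formal Brauer group is constant. It follows that a given $F$-crystal arises from only finitely many of these surfaces. We then replace the plane by an arbitrary smooth projective surface $S$. Within a bounded family, the period of any sufficiently ample nondegenerate inseparable cover determines $S$, and the period of a general such cover determines the cover itself. The proofs rest on a description of the period by residues of logarithmic forms, and on the Koszul complex of the critical locus.
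\end{abstract}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, and let $Y$ be a smooth projective surface over $k$. Its formal Brauer group $\widehat{\Br}(Y)$ is the second of the formal group functors $\Phi^i(Y,\mathbb{G}_m)$ of Artin and Mazur \cite{AM}. Much is now known about how these functors are read off from $p$-adic cohomology: see Grammatica \cite{Gra} and Yang \cite{Yan} for their formal smoothness. We are concerned here with the problem in which they first arose. A supersingular K3 surface has formal Brauer group $\widehat{\mathbb{G}}_a$, which has no moduli. Artin \cite{Art} saw that moduli reappear when this group is compared with the N\'eron--Severi lattice, and he used the comparison to define periods. In the formulation of Ogus \cite{Og1}, the period of $Y$ is the subspace
\[
\Pi(Y)=\ker\bigl(c_1:\NS(Y)\otimes k\longrightarrow \HdR{2}(Y/k)\bigr).
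\]
The crystalline Torelli theorem says that a supersingular K3 surface is determined by $\NS(Y)$ and $\Pi(Y)$. The definition makes sense for every surface, and so we may ask:
\begin{center}
\emph{can a surface of general type be recovered from its crystalline period?}
\end{center}

We answer this question positively for the basic supersingular surfaces of general type. Let $f\in k[x_0,x_1,x_2]$ be a form of degree $pd$ whose critical points in $\PP^2$ are nondegenerate; this holds for general $f$. The \emph{Zariski surface} $Y_f$ is the minimal resolution of
\[
\{z^p=f(x_0,x_1,x_2)\}\subseteq\PP(1,1,1,d).
\]
If $H$ is the pullback of a line, the canonical class of $Y_f$ is $((p-1)d-3)H$. We always assume that $(p-1)d\ge3$. Thus $Y_f$ is of general type, except for $(p,d)=(2,3)$, when it is a K3 surface. An \emph{isomorphism of periods} between two surfaces $Y,Y'$ with distinguished classes $H,H'$ is an isometry $\gamma:\NS(Y)\to\NS(Y')$ which takes $H$ to $H'$ and $\Pi(Y)$ to $\Pi(Y')$.

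\begin{Thm}\label{T:global}
Let $Y,Y'$ be Zariski surfaces, and let $\gamma$ be an isomorphism of their periods. Then $Y\simeq Y'$. More precisely, there is a unique isomorphism $\beta:Y\to Y'$ with $\beta_*H=H'$ such that $\beta_*^{-1}\gamma$ acts on $H^\perp$ as $\pm w$, where $w$ is a product of reflections in exceptional curves of the resolution.
\end{Thm}

No genericity is required of $f$ beyond the nondegeneracy of its critical points. The surfaces $Y_f$ of a given degree depend on $\binom{pd+2}{2}-\binom{d+2}{2}-9$ moduli. They all have the same formal Brauer group $\widehat{\mathbb{G}}_a^{\,p_g}$ (Proposition~\ref{P:basic}), just as supersingular K3 surfaces do.

The group $\Hcris{2}(Y/W(k))/p$ embeds in $\HdR{2}(Y/k)$, compatibly with Chern classes. Hence an isometry preserves $\Pi$ as soon as it extends to an isomorphism of crystalline cohomology groups. If we forget the lattice altogether, only a finite ambiguity is left.

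\begin{Cor}\label{C:finite}
Given an $F$-crystal $\mathcal H$ over $k$, there are only finitely many isomorphism classes of Zariski surfaces $Y$ with $\Hcris{2}(Y/W(k))\simeq\mathcal H$.
\end{Cor}

Our second theorem allows any base surface. Let $S\subseteq\PP^r$ be a smooth projective surface, and let $s\in H^0(S,\calO(p\ell))$ have nondegenerate critical points. Write $Y(S,s)$ for the minimal resolution of the cover $z^p=s$ of $S$, and $H$ for the pullback of $\calO(1)$. We call an isomorphism of periods \emph{effective} if it maps the classes of the exceptional curves of one resolution onto those of the other. This holds if it identifies the sets of effective classes, since the exceptional curves are the irreducible curves orthogonal to $H$.

\begin{Thm}\label{T:general}
Given $p$, $r$ and $\delta$, there is an integer $\ell_0$ with the following property. Let $S,S'\subseteq\PP^r$ be smooth projective surfaces of degree at most $\delta$. Let $\ell\ge\ell_0$, and let $s,s'$ be sections of $\calO(p\ell)$ on $S,S'$ with nondegenerate critical points. Suppose that there is an effective isomorphism between the periods of $Y(S,s)$ and $Y(S',s')$.
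\begin{enumerate}
\item The surfaces $S$ and $S'$ are isomorphic.
\item If $s$ lies in a certain dense open subset of $H^0(S,\calO(p\ell))$, independent of $(S',s')$, then $Y(S,s)$ and $Y(S',s')$ are isomorphic.
\end{enumerate}
\end{Thm}

Here $S$ need not be supersingular, minimal or liftable. Its own crystal may carry no moduli at all: for instance, all ordinary K3 surfaces have the same $F$-crystal. The theorem says that every surface becomes visible to crystalline cohomology once we pass to a suitable universally homeomorphic surface and resolve its rational double points.

\vspace{.4cm}
\noindent\textbf{Strategy of proof and outline.} The cover $z^p=s$ has a singularity of type $A_{p-1}$ over each point of the critical locus $Z$ of $s$. In Section~\ref{S:period} we show that the de Rham relations among the exceptional curves are residues of closed logarithmic forms, up to a space of dimension at most $h^1(\calO_Y)$. These forms correspond to the sections of $M=\omega_S(p\ell)$. The period therefore records the finite set $Z$, embedded in projective space by $|M|$, and we must recover $S$ from this configuration.

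One cannot do so by intersecting the quadrics through $Z$, because many of them do not contain $S$. We consider instead the functions $\varphi:Z\to k$ which multiply a large subspace of $H^0(M)|_Z$ back into $H^0(M)|_Z$. For the plane we prove in Section~\ref{S:plane} that these are ratios of linear forms. Theorem~\ref{T:global} and Corollary~\ref{C:finite} follow in Section~\ref{S:proofglobal}. For an arbitrary surface, a duality argument in Section~\ref{S:denominators} shows that such functions are ratios of sections of small degree. In the last section we assemble them into a rational map $S\dashrightarrow S'$ and prove that it is an isomorphism.

\vspace{.4cm}
\noindent\textbf{Relation to existing results.} The Torelli theorem for supersingular K3 surfaces is due to Ogus \cite{Og2} for $p\ge5$ and to Rudakov--Shafarevich \cite{RS} for $p=2$; see Bragg--Lieblich \cite{BrL} for a proof which includes $p=3$. Ogus \cite{Og1} also proved a Torelli theorem for supersingular abelian varieties. The work closest to ours is that of Shimada \cite{Shi} on the surfaces $Y_f$ in characteristic $2$. He describes their N\'eron--Severi lattices by a binary code indexed by the critical points. Class groups of Zariski surfaces are computed with logarithmic differentials in the book of Blass and Lang \cite{BL}. These are discrete invariants, and they correspond to the $\mathbb{F}_p$-rational vectors in the space of residues that we use. In a different direction, Zhang \cite{Zha} recovers the domino in degree two of a Mazur--Ogus variety from its crystalline cohomology. We know of no earlier crystalline Torelli theorem for these surfaces of general type. Over $\mathbb{C}$, the natural comparison is with the theorems of Donagi \cite{Don} and Green \cite{Gr2} on hypersurfaces of high degree, which concern only the generic member of the family.

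Several of our tools are borrowed. The subsheaf of $\Omega^1_Y$ defined by $M$ is the one used by Koll\'ar \cite{Kol}. The evaluation of Koszul cocycles at general points comes from the proof of Green's vanishing theorem \cite{Gr1}. The last step in Proposition~\ref{P:reconstruct} is the principle that a plane foliation is determined by its singular scheme \cite{GK,CO}. The search for curves of low degree through a duality pairing is suggested by Voisin's work on Noether--Lefschetz loci \cite{Voi}.

We do not describe the image of the period map, and we do not know whether the genericity assumption in Theorem~\ref{T:general}(2) can be removed. Our results also do not bear on Artin's conjecture that supersingular K3 surfaces are unirational. Zou \cite{Zou} has proved it for Artin invariant at most $9$, and it remains open for Artin invariant $10$ in odd characteristic.

\vspace{.4cm}
\noindent\textbf{Notation.} Surfaces are projective and connected. We write $\Omega$, $T$ and $\omega$ for the cotangent, tangent and canonical bundles of the base surface $S$, and we omit $S$ from cohomology groups. For a finite set $Z$, the ring of functions $Z\to k$ is denoted by $k^Z$. When two covers are in play, objects attached to the second one carry a prime.

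\section{Preliminaries on inseparable covers}

We first recall the local structure of inseparable cyclic covers. In Section~\ref{S:period} we compute the part of the period which is supported on the exceptional curves. In Section~\ref{S:zariski} we specialize to the plane, and determine the formal Brauer group and the roots orthogonal to $H$.

\subsection{Nondegenerate sections}

Let $S$ be a smooth surface, $L$ an ample line bundle and $s\in H^0(L^p)$. The transition functions of $L^p$ are $p$-th powers, so the local differentials of $s$ glue to a section $ds$ of $\Omega\otimes L^p$.

\begin{Def}
The section $s$ is \emph{nondegenerate} if the zero scheme $Z$ of $ds$ is finite and reduced.
\end{Def}

At a given point, having a degenerate critical point is a condition of codimension $3$ on the $2$-jet of $s$, also when $p=2$. So a general section is nondegenerate if $L$ is very ample. From now on $s$ is nondegenerate. Put $M=\omega\otimes L^p$. The Koszul complex of $ds$ is an exact sequence
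\begin{equation}\label{E:koszul}
0\longrightarrow L^{-p}\xrightarrow{\ ds\ }\Omega\xrightarrow{\ \wedge ds\ }\calI_Z\otimes M\longrightarrow0,
\end{equation}
and $Z$ consists of $n=c_2(\Omega\otimes L^p)$ points.

Let $\pi:Y_0\to S$ be the cover $z^p=s$ in the total space of $L$. It is a universal homeomorphism, $\pi_*\calO_{Y_0}=\bigoplus_{j=0}^{p-1}L^{-j}$, and $U=\pi^{-1}(S\setminus Z)$ is smooth. At $P\in Z$ there are formal coordinates $x,y$ in which $s=s(P)+xy$. After a translation of $z$, the cover is $z^p=xy$. Thus $Y_0$ is normal, with a singularity of type $A_{p-1}$ over each point of $Z$.

Let $Y\to Y_0$ be the minimal resolution and $E$ its reduced exceptional divisor. The singularities are rational, so
\begin{equation}\label{E:coh}
H^i(Y,\calO_Y)=\bigoplus_{j=0}^{p-1}H^i(L^{-j}).
\end{equation}
Over $P$ lies a chain $E_{P,1},\dots,E_{P,p-1}$ of $(-2)$-curves. We number them so that, over the formal neighbourhood of $P$,
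\begin{equation}\label{E:divx}
\operatorname{div}(x)=D_P+p\Gamma,\qquad D_P=\sum_{j=1}^{p-1}jE_{P,j},
\end{equation}
where $\Gamma$ is the strict transform of $\{x=z=0\}$. Let $R_P\subseteq\NS(Y)$ be the root lattice spanned by the chain, and let $R=\bigoplus_PR_P$. The numbers $D_P\cdot E_{P,j}$ are all divisible by $p$, so the Weyl group of $R_P$ fixes $D_P$ modulo $pR_P$.

\subsection{The period of a cover}\label{S:period}

We identify $k^Z$ with a subspace of $R\otimes k$ by $(a_P)\mapsto\sum a_PD_P$, and we set
\[
\calC=k^Z\cap\ker\bigl(c_1:R\otimes k\to\HdR{2}(Y/k)\bigr).
\]
The form $dx\wedge dy$ and the chosen trivialization of $L$ trivialize $M$ at $P$. This gives an evaluation map $\ev:H^0(M)\to k^Z$, whose image we call $C$.

\begin{Prop}\label{P:residues}
There is an isomorphism $g\mapsto\eta_g$ from $H^0(M)$ to the space of closed forms in $H^0(Y,\Omega^1_Y(\log E))$, and the residue of $\eta_g$ is $\ev(g)\in R\otimes k$. The subspace $C$ lies in $\ker(c_1:R\otimes k\to\HdR{2}(Y/k))$ and has codimension at most $h^1(Y,\calO_Y)$ in it. In particular $C\subseteq\calC$, with the same bound on the codimension.
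\end{Prop}

\begin{proof}
The differential of $z^p-s$ is $-ds$. By \eqref{E:koszul}, the conormal sequence of $U$ in the total space of $L$ therefore gives
\[
0\longrightarrow\pi^*M|_U\longrightarrow\Omega^1_U\longrightarrow\pi^*L^{-1}|_U\longrightarrow0,
\]
where the quotient is locally generated by $dz$. Let $\eta_g$ be the image of $\pi^*g$. Locally $\eta_g=\pi^*\alpha$ for any $1$-form $\alpha$ with $\alpha\wedge ds=g$. As $\pi^*ds=0$, every $2$-form on $S$ pulls back to zero, and so $\eta_g$ is closed.

Near $P$ write $g=g_0\,dx\wedge dy$. We may take $\alpha=g_0\,dx/x$. By \eqref{E:divx}, the form $\eta_g$ has logarithmic poles along $E$, with residue $jg_0(P)$ on $E_{P,j}$. This is the asserted residue.

Conversely, let $\eta$ be a closed $1$-form on $U$. We have
\[
H^0(U,\pi^*L^{-1})=\bigoplus_{j=1}^{p}H^0(L^{-j})=0,
\]
so $\eta$ is a section of $\pi^*M$. Locally it is $\sum_{j=0}^{p-1}z^j\eta_{g_j}$, with $g_j\in H^0(M\otimes L^{-j})$. Its differential is $\sum jz^{j-1}dz\wedge\eta_{g_j}$, and wedging with $dz$ is injective on $\pi^*M$. Hence $g_j=0$ for $j\ge1$, and $\eta=\eta_{g_0}$.

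Finally, the logarithmic de Rham complex gives an exact sequence
\[
\mathbb{H}^1(Y,\Omega^\bullet_Y(\log E))\xrightarrow{\ \mathrm{res}\ }R\otimes k\longrightarrow\HdR{2}(Y/k).
\]
The second map is $\pm c_1$: a component of $E$ with local equations $t_a$ lifts locally to $d\log t_a$, and so maps to the cocycle $d\log(t_a/t_b)$. The closed logarithmic forms are the kernel of the map from the first term to $H^1(Y,\calO_Y)$. This proves the remaining statements.
\end{proof}

\begin{Lem}\label{L:signs}
Let $\gamma$ be an isomorphism of periods between two covers. Suppose that $\gamma(R_P)=R_{P'}$ for some bijection $P\mapsto P'$ from $Z$ to $Z'$, and use this bijection to identify $k^Z$ with $k^{Z'}$. Then $\calC'=\epsilon\,\calC$ for a function $\epsilon:Z\to\{\pm1\}$.
\end{Lem}

\begin{proof}
Identify $R_P$ with $R_{P'}$ by the numbering of the chains. Every isometry of $A_{p-1}$ is of the form $\epsilon_Pw_P$, with $\epsilon_P=\pm1$ and $w_P$ in the Weyl group. For $p=2$ we take $\epsilon_P=1$. Thus $\gamma(D_P)\equiv\epsilon_PD_{P'}$ modulo $pR_{P'}$. The lemma follows because $\calC$ is the preimage of $\Pi(Y)$ under $k^Z\to\NS(Y)\otimes k$.
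\end{proof}

The hypothesis holds when $\gamma$ is effective, since the chains are the connected components of the intersection graph of the exceptional curves.

\subsection{Zariski surfaces and their formal Brauer group}\label{S:zariski}

Until the end of Section~\ref{S:proofglobal} we take $S=\PP^2$, $L=\calO(d)$ and $s=f$, with $(p-1)d\ge3$. Put
\[
e=pd,\qquad m=e-3.
\]
Then $m\ge2$, $M=\calO(m)$ and $n=m^2+3m+3$. By \eqref{E:coh} we have $H^1(Y,\calO_Y)=0$. So $C=\calC$, and this is the whole kernel of $c_1$ on $R\otimes k$.

\begin{Lem}\label{L:weight}
The sheaf $\calI_Z(m+2)$ is globally generated. A nonzero form of degree $m$ is nonzero at $e$ or more points of $Z$. In particular $\ev$ is injective.
\end{Lem}

\begin{proof}
By \eqref{E:koszul}, $\calI_Z(m+2)$ is a quotient of the globally generated bundle $\Omega(2)$. Given a curve of degree $m$, we can thus find a curve of degree $m+2$ through $Z$ which shares no component with it. They meet in at most $m(m+2)=n-e$ points.
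\end{proof}

\begin{Prop}\label{P:basic}
Let $Y$ be a Zariski surface. The following hold.
\begin{enumerate}
\item The groups $\NS(Y)$ and $\Hcris{2}(Y/W(k))$ are torsion-free of rank $1+(p-1)n$.
\item The formal Brauer group of $Y$ is isomorphic to $\widehat{\mathbb{G}}_a^{\,p_g}$.
\item Every $v\in\NS(Y)$ with $v\cdot H=0$ and $v^2=-2$ lies in $R$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) A closed regular $1$-form on $Y$ equals $\eta_g$ for some $g$ with $\ev(g)=0$, so it vanishes. Together with $H^1(Y,\calO_Y)=0$ this gives $\HdR{1}(Y/k)=0$. By the universal coefficient sequence, $\Hcris{2}(Y/W(k))$ is torsion-free. Its rank is $1+(p-1)n$, because $Y_0$ is universally homeomorphic to $\PP^2$.

We have $\Pic(Y)=\NS(Y)$. For every Weil divisor $D$ on $Y_0$, the divisor $pD$ is pulled back from $\PP^2$. Therefore
\begin{equation}\label{E:pNS}
p\NS(Y)\subseteq\Z H\oplus R.
\end{equation}
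This gives the rank, and shows that torsion classes are killed by $p$. If $pD=\operatorname{div}(t)$ on $Y$, then $d\log t$ is closed and regular, hence zero. So $t$ is a $p$-th power and $D$ is principal.

(2) Since $H^1(Y,\calO_Y)$ and $H^3(Y,\calO_Y)$ vanish, $\widehat{\Br}(Y)$ is a smooth formal group of dimension $p_g$ with Cartier module $H^2(Y,W\calO_Y)$ \cite[II]{AM}. This module equals $H^2(Y_0,W\calO_{Y_0})$, as the singularities are rational. The Frobenius of $Y_0$ factors through $\PP^2$, so it acts as zero on the Cartier module. A smooth formal group with this property is additive.

(3) By \eqref{E:pNS} we can write $pv=\sum_Pr_P$ with $r_P\in R_P$. The de Rham class of $pv$ is zero, so the image of $\sum r_P$ in $R\otimes k$ lies in $C$. If this image is zero then $v\in R$, by (1). Otherwise Lemma~\ref{L:weight} shows that $r_P\ne0$ for at least $e$ points $P$. Each $r_P/p$ lies in the dual lattice of $R_P$. A nonzero vector in the dual of $A_{p-1}$ has square at least $(p-1)/p$ in absolute value. We get $-v^2\ge e(p-1)/p=(p-1)d\ge3$, a contradiction.
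\end{proof}

\section{Reconstruction from periods and main results}

The previous section attaches to a period the subspace $\calC\subseteq k^Z$, up to rescaling of the coordinates. Multiplication by a function $\varphi\in k^Z$ commutes with such a rescaling. The way in which it moves $\calC$ is therefore an invariant of the period, and we now show that this invariant detects the rational functions of low degree on $S$. The first two subsections deal with the plane, and the last two with an arbitrary surface.

\subsection{Recovering the plane}\label{S:plane}

Put $V_t=H^0(\PP^2,\calO(t))$ and $u=\dim V_{m-1}=m(m+1)/2$. The following statement is the main point in the proof of Theorem~\ref{T:global}.

\begin{Prop}\label{P:key}
Let $B\subseteq V_m$ be a subspace of dimension at least $u$. Let $\psi:B\to V_m$ be a linear map and $\varphi\in k^Z$ a function such that $\ev(\psi(g))=\varphi\ev(g)$ for all $g\in B$. Then $\psi$ is multiplication by a rational function. Either this function is constant, or it is a ratio $a/b$ of independent linear forms and $B=bV_{m-1}$.
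\end{Prop}

\begin{proof}
It suffices to show that
\begin{equation}\label{E:minors}
g\psi(h)=h\psi(g)\qquad\text{for all }g,h\in B.
\end{equation}
Indeed, $\psi$ is then multiplication by a ratio $a/b$ of coprime forms of the same degree $t$. Every element of $B$ is divisible by $b$, so $B\subseteq bV_{m-t}$. This forces $t\le1$, and $B=bV_{m-1}$ if $t=1$. As $u\ge3$, we may shrink $B$ and assume that $\dim B=u$ while proving \eqref{E:minors}.

The form $g\psi(h)-h\psi(g)$ vanishes on $Z$. Twisting \eqref{E:koszul} by $\calO(m)$ gives
\[
0\to\calO(-3)\to\Omega(m)\to\calI_Z(2m)\to0,
\]
so $H^0(\Omega(m))\simeq H^0(\calI_Z(2m))$. Hence there is a unique alternating bilinear map $\theta:B\times B\to H^0(\Omega(m))$ with
\[
g\psi(h)-h\psi(g)=\theta(g,h)\wedge df.
\]
We must show that $\theta=0$. For an alternating map $\xi$ of $t$ arguments, define the Koszul differential by
\[
(\partial\xi)(g_0,\dots,g_t)=\sum_i(-1)^ig_i\,\xi(g_0,\dots,\widehat{g_i},\dots,g_t).
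\]
Then $\partial^2=0$ and $\theta\wedge df=\partial\psi$, so $\partial\theta\wedge df=0$. By \eqref{E:koszul} twisted by $\calO(2m)$, there is an alternating trilinear map $\kappa:B^3\to V_{m-3}$ such that
\[
\partial\theta=\kappa\,df,\qquad\partial\kappa=0.
\]

Choose general points $Q_1,\dots,Q_u$ of $\PP^2$. Every subset of them then imposes the maximal possible number of conditions on each of $B$, $V_{m-1}$, $V_{m-2}$ and $V_{m-3}$. There is a basis $g_1,\dots,g_u$ of $B$ with $g_i(Q_j)=0$ for $i\ne j$ and $g_i(Q_i)\ne0$.

Let $i,j,l$ be distinct. For $\nu\notin\{i,j,l\}$, evaluate the identity $(\partial\kappa)(g_\nu,g_i,g_j,g_l)=0$ at $Q_\nu$. We find that $\kappa(g_i,g_j,g_l)$ vanishes at $Q_\nu$. So it vanishes at $u-3$ of the points. But $\dim V_{m-3}=u-(2m-1)\le u-3$, and therefore $\kappa=0$.

Now $\partial\theta=0$. The same argument shows that the section $\theta(g_i,g_j)$ of $\Omega(m)$ vanishes at the $u-2$ points $Q_\nu$ with $\nu\ne i,j$.

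Suppose first that $m\ge3$. By the Euler sequence we can write $\theta(g_i,g_j)=\sum a_t\,dx_t$, with $a_t\in V_{m-1}$ and $\sum x_ta_t=0$. The $a_t$ vanish at $u-2$ of the points, so they lie in a pencil $\langle G_1,G_2\rangle$. If they are not all zero, the Euler relation becomes a nontrivial relation $l_1G_1+l_2G_2=0$ with $l_1,l_2$ linear. Then $l_1,l_2$ are independent, and $(G_1,G_2)=(-l_2G,l_1G)$ for a nonzero $G\in V_{m-2}$. At most one of our $u-2$ points lies on $l_1=l_2=0$, so $G$ vanishes at $u-3$ of them. This is impossible, because $\dim V_{m-2}=u-m\le u-3$. Hence $\theta=0$.

Suppose now that $m=2$, so that $u=3$. Take the $Q_i$ to be the coordinate points. The bundle $\Omega(2)\simeq T(-1)$ is the quotient of $\calO^3$ by the tautological line, and its sections which vanish at $Q_i$ are the multiples of the basis vector $v_i$. So $\theta(g_2,g_3)$, $\theta(g_3,g_1)$ and $\theta(g_1,g_2)$ are equal to $c_1v_1$, $c_2v_2$ and $c_3v_3$ for some scalars $c_i$. The equation $\partial\theta=0$ says that $(c_1g_1,c_2g_2,c_3g_3)$ is the product of the tautological vector with a linear form $l$. If some $c_i$ is nonzero then $l\ne0$. In that case all the $c_i$ are nonzero, and $l$ divides every element of $B$. The values of $\theta$ then span $H^0(\Omega(2))$, so $l$ divides every section of $\calI_Z(4)$. This contradicts the global generation in Lemma~\ref{L:weight}. Again $\theta=0$.
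\end{proof}

\begin{Prop}\label{P:reconstruct}
Let $f,f'$ be nondegenerate forms of degree $e$, and let $P\mapsto P'$ be a bijection from $Z$ to $Z'$. Suppose that, under this bijection, $C'=\epsilon C$ for an invertible $\epsilon\in k^Z$. Then there is an isomorphism $\beta:Y_f\to Y_{f'}$ with $\beta_*H=H'$ and $\beta_*R_P=R_{P'}$ for all $P$.
\end{Prop}

\begin{proof}
Both evaluation maps are injective. So there is a linear automorphism $\iota$ of $V_m$ with $\epsilon\ev(\iota(g))=\ev'(g)$. Choose a linear form $y$ with no zero on $Z'$, and put $B=\iota(yV_{m-1})$. This subspace has dimension $u$ and has no base point on $Z$. For $x\in V_1$ define
\[
\psi_x:B\to V_m,\qquad\psi_x(\iota(yh))=\iota(xh).
\]
Then $\ev(\psi_x(g))=\varphi_x\ev(g)$, where $\varphi_x(P)=(x/y)(P')$.

Suppose that $x$ is not proportional to $y$. The set $Z'$ is not collinear, by Lemma~\ref{L:weight}, so $\varphi_x$ is not constant. By Proposition~\ref{P:key}, $B=bV_{m-1}$ for a linear form $b$, and $\psi_x$ is multiplication by $a_x/b$ with $a_x\in V_1$. The form $b$ is determined by $B$ up to a scalar, so we may take it independent of $x$. It has no zero on $Z$. Putting $a_y=b$, we obtain an injective linear map $x\mapsto a_x$ from $V_1$ to itself, with $(a_x/b)(P)=(x/y)(P')$. It defines an automorphism $\alpha$ of $\PP^2$ such that $\alpha(P)=P'$ for all $P\in Z$.

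Replacing $f'$ by $\alpha^*f'$, we may assume that $P=P'$ for all $P$. Then $df'$ is a section of $\calI_Z\otimes\Omega(e)$. Tensoring \eqref{E:koszul} with $\Omega(3)\simeq T$ gives
\[
0\to\Omega(3-e)\to\Omega\otimes T\to\calI_Z\otimes\Omega(e)\to0.
\]
We have $H^1(\Omega(3-e))=0$, and $\End(\Omega)=k$ by the Euler sequence. So $df'=c\,df$ for some $c\in k^\times$. A section of $\calO(pd)$ with zero differential is a $p$-th power, hence $f'=cf+h^p$ with $h\in V_d$. The substitution $z\mapsto c^{1/p}z+h$ is an isomorphism of the two covers over $\PP^2$, and it lifts to their minimal resolutions.
\end{proof}

\subsection{Proof of Theorem \ref{T:global} and Corollary \ref{C:finite}}\label{S:proofglobal}

\begin{proof}[Proof of Theorem \ref{T:global}]
The rank of $\NS(Y)$ determines $d$, so $Y$ and $Y'$ come from forms of the same degree. By Proposition~\ref{P:basic}(3), the $R_P$ are spanned by the irreducible components of the root system of $H^\perp$. Thus $\gamma(R_P)=R_{P'}$ for a bijection $P\mapsto P'$. Lemma~\ref{L:signs} and Proposition~\ref{P:reconstruct} give an isomorphism $\beta:Y\to Y'$ such that $\beta_*^{-1}\gamma$ preserves $H$ and each $R_P$.

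This automorphism of the period acts on $R_P$ as $\epsilon_Pw_P$, in the notation of the proof of Lemma~\ref{L:signs}, and $\epsilon C=C$. Apply Proposition~\ref{P:key} with $B=V_m$ and $\varphi=\epsilon$. Since $\dim V_m>u$, the function $\epsilon$ is constant. As $R$ has finite index in $H^\perp$, we conclude that $\beta_*^{-1}\gamma$ acts on $H^\perp$ as $\pm\prod_Pw_P$.

For uniqueness, let $\sigma$ be an automorphism of $Y$ which preserves $H$ and each $R_P$. It preserves $E$, so it acts on the space of closed logarithmic forms. Since $\eta_g/\eta_h=g/h$, it acts linearly on the Veronese image of $\PP^2$ given by $V_m$. Hence $\sigma$ descends to an automorphism of $\PP^2$, which fixes every point of $Z$. The fixed points of a nontrivial automorphism of $\PP^2$ lie on a conic, and $Z$ does not, by Lemma~\ref{L:weight}. So $\sigma$ is the identity on $k(\PP^2)$. It is then the identity on the purely inseparable extension $k(Y)$.
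\end{proof}

\begin{proof}[Proof of Corollary \ref{C:finite}]
By Proposition~\ref{P:basic}(1) we may assume that $\mathcal H$ is torsion-free, and its rank determines $d$ and $n$. The $\Z_p$-module $\mathcal H^{F=p}$ is finitely generated, so its image $\Sigma$ in $\mathcal H/p\mathcal H$ is finite. Given $Y$, choose an isomorphism $\Hcris{2}(Y/W(k))\simeq\mathcal H$ and a numbering of $Z$. The Chern classes of the $D_P$ define an element of $\Sigma^n$. The subspace $C$ is the kernel of the corresponding linear map $k^n\to\mathcal H/p\mathcal H$. So there are finitely many possibilities for $C$, and each of them determines $Y$ by Proposition~\ref{P:reconstruct}.
\end{proof}

\subsection{Common denominators on an arbitrary surface}\label{S:denominators}

We now fix $r$ and $\delta$. Let $S\subseteq\PP^r$ be a smooth surface of degree at most $\delta$. Put $A=\calO_S(1)$, $L=\calO_S(\ell)$ and $e=p\ell$, so that $M=\omega(e)$. The degree of a curve on $S$ is its intersection number with $A$. All constants, including those implicit in $O(\cdot)$, depend only on $p,r,\delta$, and $\ell$ is assumed to be large in terms of these.

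The surfaces $S$ form a bounded family. So do the effective divisors of bounded degree on them, and the numerically trivial line bundles on them \cite{Kle}. Serre vanishing and global generation hold uniformly in such families. In particular we can fix $c_0\ge2$ such that the ideal of $S$ is generated in degrees at most $c_0$, and such that for $t\ge c_0$ the sheaves
\[
T(t),\qquad\Omega\otimes\omega(t),\qquad\omega^a(t)\quad(-1\le a\le2)
\]
are globally generated and have no higher cohomology. By \eqref{E:coh} and Serre duality, $h^1(Y,\calO_Y)=h^1(\calO_S)$. This is at most a constant $q$, so $C$ has codimension at most $q$ in $\calC$. Finally,
\begin{equation}\label{E:n}
n=c_2(\Omega(e))=(A^2)e^2+O(e)\ge e^2/2.
\end{equation}

\begin{Lem}\label{L:bezout}
A curve of degree $t$ on $S$ contains at most $2te$ points of $Z$. In particular, no curve of degree less than $e/4$ contains $Z$.
\end{Lem}

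\begin{proof}
By \eqref{E:koszul}, $\calI_Z(e+c_0)$ is a quotient of $T(c_0)$, so it is globally generated. Intersect the curve with a member of this linear system which shares no component with it, and use \eqref{E:n}.
\end{proof}

The next lemma is a form of the Cayley--Bacharach theorem.

\begin{Lem}\label{L:duality}
There is a linear form $\tau$ on $H^0(Z,M^2|_Z)$ which vanishes on the image of $H^0(M^2)$ and has the following property. Let $0\le j\le e/2$, and let $v\in H^0(Z,\calO(j)|_Z)$ satisfy $\tau(vh)=0$ for all $h\in H^0(M^2(-j))$. Then $v$ extends to a section of $\calO_S(j)$.
\end{Lem}

\begin{proof}
For a line bundle $N$, the sequence \eqref{E:koszul} gives a resolution
\[
0\to\omega\otimes N\otimes M^{-2}\to T\otimes N(-e)\to N\to N|_Z\to0.
\]
Let $\partial_N$ be the composite of the two boundary maps
\[
H^0(N|_Z)\to H^1(\calI_Z\otimes N)\to H^2(\omega\otimes N\otimes M^{-2}).
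\]
We take $\tau=\partial_{M^2}$, which has values in $H^2(\omega)=k$. The boundary maps commute with multiplication by sections. So for $N=\calO(j)$, Serre duality identifies $\partial_N(v)$ with the linear form $h\mapsto\tau(vh)$, which is zero by hypothesis. The second boundary map is injective, because $H^1(T(j-e))$ is dual to $H^1(\Omega\otimes\omega(e-j))=0$. Hence $v$ maps to zero in $H^1(\calI_Z(j))$, and it extends.
\end{proof}

\begin{Lem}\label{L:generators}
For $0\le j\le e/2$ there are sections $t_1,\dots,t_{81}$ of $M(-j)$ such that
\[
H^0(M^2(-j))=\sum_\nu t_\nu H^0(M).
\]
\end{Lem}

\begin{proof}
Suppose that three sections of a line bundle $N$ have no common zero, and let $\calF$ be a line bundle. The Koszul complex shows that the map $H^0(\calF)^3\to H^0(\calF\otimes N)$ is surjective provided that
\[
H^1(\calF\otimes N^{-1})=H^2(\calF\otimes N^{-2})=0.
\]
Three such sections exist whenever $N$ is globally generated. Write $e-j-c_0=a_1+a_2+a_3$ with $0\le a_i\le e/3$. Starting from $\calF=M$, apply the above successively with $N=\calO(a_1)$, $\calO(a_2)$, $\calO(a_3)$ and $\omega(c_0)$. The required vanishings hold by the choice of $c_0$. The $t_\nu$ are the $3^4$ products of the chosen sections.
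\end{proof}

\begin{Prop}\label{P:denominator}
Let $B\subseteq H^0(M)$ be a subspace, and let $1\le j\le e/2$ satisfy $j^2\ge162\codim B$. There is a nonzero $b\in H^0(\calO_S(j))$ with the following property. For every $\varphi\in k^Z$ with $\varphi\ev(B)\subseteq C$, the section $\varphi\,b|_Z$ extends to a section of $\calO_S(j)$.
\end{Prop}

\begin{proof}
We have $h^0(\calO_S(j))\ge\binom{j+2}{2}>81\codim B$. So there is a nonzero $b$ such that $bt_\nu\in B$ for all $\nu$, with $t_\nu$ as in Lemma~\ref{L:generators}. Given $\varphi$, each $\varphi\,bt_\nu|_Z$ extends to a section of $M$. Hence $\tau(\varphi bt_\nu h)=0$ for all $h\in H^0(M)$. We conclude by Lemmas~\ref{L:generators} and~\ref{L:duality}.
\end{proof}

\subsection{Proof of Theorem \ref{T:general}}

Let $(S,s)$ and $(S',s')$ be as in the theorem. By Lemma~\ref{L:signs} we have a bijection $P\mapsto P'$ from $Z$ to $Z'$. After changing the signs of some coordinates of $\ev'$, we may assume that $\calC=\calC'$ in $k^Z$. Since $n=n'$, equation \eqref{E:n} gives $A^2=A'^2$.

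Choose a linear form $y$ on $\PP^r$ with no zero on $Z'$. For a form $F$ of degree $i$, define $\varphi_F\in k^Z$ by $\varphi_F(P)=(F/y^i)(P')$. Put
\[
B_i=\{g\in H^0(M):\ \varphi_F\ev(g)\in C\text{ for all }F\text{ of degree }i\}.
\]

\begin{Lem}\label{L:codim}
For $c_0\le i\le e/2$ we have $\codim B_i\le(A^2)ie+O(i^2)$.
\end{Lem}

\begin{proof}
Consider the subspace $\ev'(y^iH^0(M'(-i)))$ of $\calC$. Its codimension is at most
\[
q+h^0(M')-h^0(M'(-i))=(A'^2)ie+O(i^2),
\]
by Riemann--Roch. Every $\varphi_F$ multiplies it into $C'\subseteq\calC$. The function $\varphi_F$ depends only on $F|_{S'}$. So asking that all these products lie in $C$ imposes at most $q\,h^0(\calO_{S'}(i))=O(i^2)$ further conditions. The resulting subspace lies in $C$, as we see by taking $F=y^i$, and its preimage under $\ev$ lies in $B_i$.
\end{proof}

A rational map $S\dashrightarrow\PP^r$ is given by sections $\mathbf u=(u_0,\dots,u_r)$ of a line bundle $N$ which have only finitely many common zeros. We call $N\cdot A$ the \emph{height} of the map.

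\begin{Lem}\label{L:map}
There is a dominant rational map $\rho:S\dashrightarrow S'$ of height $O(1)$, and a nonzero $b\in H^0(\calO_S(j))$, such that $\rho$ is defined at $P$ and $\rho(P)=P'$ for every $P\in Z$ with $b(P)\ne0$. Here $j=\lceil c\sqrt e\,\rceil$ for a constant $c>0$.
\end{Lem}

\begin{proof}
By Lemma~\ref{L:codim} there is a constant $c_1$ such that $j_i=\lceil c_1\sqrt{ie}\,\rceil$ satisfies $j_i^2\ge162\codim B_i$. Fix a constant $0<\varepsilon<1/2$ such that $j_i\le e/(10\delta)$ whenever $i\le\varepsilon e$.

Let $c_0\le i\le\varepsilon e$. Proposition~\ref{P:denominator} gives a nonzero $b_i\in H^0(\calO_S(j_i))$ and, for each $F$ of degree $i$, a section $a_F$ of $\calO_S(j_i)$ with $a_F=\varphi_Fb_i$ on $Z$. By Lemma~\ref{L:bezout}, a section of $\calO_S(j_i)$ or of $\calO_S(2j_i)$ which vanishes on $Z$ is zero. It follows that $a_F$ is unique and linear in $F$, that $a_F=0$ if $F$ vanishes on $S'$, and that
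\[
a_{F_1}a_{F_2}=a_{F_3}a_{F_4}\qquad\text{whenever }F_1F_2=F_3F_4.
\]
These equations define the $i$-th Veronese image of $S'$. Moreover $a_{y^i}=b_i\ne0$. So the $a_F$ define a rational map $\rho_i:S\dashrightarrow S'$. If $b_i(P)\ne0$ then $\rho_i$ is defined at $P$, and $\rho_i(P)=P'$. If $\rho_i$ is given by $(N,\mathbf u)$, then $a_F=wF(\mathbf u)$ for a nonzero regular section $w$ of $N^{-i}(j_i)$. Thus the height of $\rho_i$ is at most $\delta j_i/i$.

Let $\rho$ be the map obtained for $i_1=\lfloor\varepsilon e\rfloor$. Its height is $O(1)$. The map obtained for $i=c_0$ has height $O(\sqrt e)$. Take a $2\times2$ minor of the matrix formed by the coordinates of the two maps, and multiply it by $b_{i_1}b_{c_0}$. The product vanishes on $Z$, and it is a section of a line bundle of degree at most $e/10+O(\sqrt e)$. It is zero by Lemma~\ref{L:bezout}. So the two maps coincide, and we may take $b=b_{c_0}$ and $j=j_{c_0}$.

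By Lemma~\ref{L:bezout}, the image of $\rho$ contains all but $O(e^{3/2})$ points of $Z'$. If $\rho$ were not dominant, its image would lie in a curve of degree $O(1)$. Such a curve contains only $O(e)$ points of $Z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}(1)]
Let $\rho,b,j$ be as in Lemma~\ref{L:map}, and let $\rho$ be given by $(N,\mathbf u)$. The line bundle $N$ is effective of bounded degree, so it ranges over a bounded family. We claim that $N\cdot A\le A^2$.

Let $i\ge c_0$ be a constant, to be chosen below. We write $O_i(\cdot)$ for bounds which may depend on $i$. Choose $F$ of degree $i$ such that $F(\mathbf u)$ and $y(\mathbf u)$ have no common component. Choose a linear map $\psi:B_i\to H^0(M)$ with $\ev(\psi(g))=\varphi_F\ev(g)$. By Lemma~\ref{L:map}, the formula
\[
g\longmapsto b\,\bigl(y(\mathbf u)^i\psi(g)-F(\mathbf u)g\bigr)
\]
defines a linear map $B_i\to H^0(\calI_Z\otimes M\otimes N^i(j))$. For $e$ large we have $H^1(N^i(j-e))=0$. By \eqref{E:koszul}, the target then has dimension at most
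\[
h^0(\Omega\otimes N^i(j))=(A^2)j^2+O_i(j)\le c_2e.
\]
Here the constant $c_2$ does not depend on $i$, provided that $e$ is large in terms of $i$. An element of the kernel is divisible by $y(\mathbf u)^i$. Using Lemma~\ref{L:codim}, we obtain
\[
h^0(M\otimes N^{-i})\ge h^0(M)-(A^2)ie-c_2e-O_i(1).
\]
On the other hand, Riemann--Roch and Serre vanishing give
\[
h^0(M\otimes N^{-i})=h^0(M)-(N\cdot A)ie+O_i(1).
\]
So $i(N\cdot A-A^2)\le c_2+1$ for $e$ large. The claim follows by choosing $i>c_2+1$.

Resolving the base points of $\mathbf u$ shows that $N^2\ge\deg(\rho)\,A'^2$, with equality only if there are none. By the Hodge index theorem,
\[
\deg(\rho)\,(A^2)^2\le(N^2)(A^2)\le(N\cdot A)^2\le(A^2)^2.
\]
Equality holds throughout. Hence $N$ is numerically equivalent to $A$, and $\rho$ is a birational morphism. It is finite, because $N$ is ample. As $S'$ is normal, $\rho$ is an isomorphism.
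\end{proof}

The second part of the theorem needs a fact about differentials of the function field $K=k(S)$.

\begin{Lem}\label{L:exact}
A $K$-linear endomorphism $\Theta$ of $\Omega^1_{K/k}$ which maps exact forms to exact forms is a scalar.
\end{Lem}

\begin{proof}
Let $x,y$ be a $p$-basis of $K$. Suppose that $p$ is odd. For $t\in K$ the forms $dt$ and $t\,dt$ are exact, so $\Theta(dt)$ and $t\,\Theta(dt)$ are both closed. Hence $dt\wedge\Theta(dt)=0$. Thus $dx$, $dy$ and $dx+dy$ are eigenvectors, and $\Theta$ is a scalar.

Suppose that $p=2$. The exact forms have basis $dx,dy,d(xy)$ over $K^2$. Write
\[
\Theta(dx)=a_1dx+a_2dy+a_3d(xy),\qquad\Theta(dy)=b_1dx+b_2dy+b_3d(xy),
\]
with coefficients in $K^2$. The form $y\,\Theta(dx)+x\,\Theta(dy)$ is exact. Its closedness gives $a_1+a_3y=b_2+b_3x$, so $a_3=b_3=0$ and $a_1=b_2$. The form is then $a_1d(xy)+a_2y\,dy+b_1x\,dx$, which is exact only if $a_2=b_1=0$.
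\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}(2)]
Identify $S'$ with $S$ through $\rho$. Then $L'=L\otimes Q$ for a numerically trivial line bundle $Q$. By Lemma~\ref{L:map}, the section $b\,ds'$ of $\Omega\otimes Q^p(e+j)$ vanishes on $Z$. Tensoring \eqref{E:koszul} with $T\otimes Q^p(j)$ gives
\[
0\to T\otimes Q^p(j-e)\to\mathcal{E}nd(\Omega)\otimes Q^p(j)\to\calI_Z\otimes\Omega\otimes Q^p(e+j)\to0,
\]
where, using $\Omega\simeq T\otimes\omega$, the last map is evaluation on $ds$. The left-hand term has no $H^1$ for $e$ large. Hence
\begin{equation}\label{E:pde}
b\,ds'=\Theta(ds)\qquad\text{for some }\Theta\in H^0(\mathcal{E}nd(\Omega)\otimes Q^p(j)).
\end{equation}

We claim that $\Theta$ is a scalar if $s$ is general. Consider all triples $(Q,b,\Theta)$ with $Q$ numerically trivial, $b\in H^0(\calO_S(j))$ nonzero, and $\Theta$ not a scalar. They are parametrized by a scheme of finite type of dimension $O(j^2)=O(\ell)$. For a fixed triple, the sections $s$ for which \eqref{E:pde} has a solution $s'$ form a linear subspace $\Lambda\subseteq H^0(L^p)$.

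Let us bound its codimension. Choose linear forms $x_0,x_1,x_2$ such that $x=x_1/x_0$ and $y=x_2/x_0$ form a $p$-basis of $K$. Trivialize $A$ by $x_0$, and choose a rational trivialization of $Q$. Then $\Theta/b$ is a non-scalar endomorphism of $\Omega^1_{K/k}$. The exact forms are spanned over $K^p$ by the $d(x^\mu y^\nu)$ with $0\le\mu,\nu<p$. By Lemma~\ref{L:exact}, there is therefore a monomial $s_0\in H^0(\calO_S(2p))$ such that $\Theta(ds_0)/b$ is not exact. The same is true of $h^ps_0$ for every nonzero $h\in H^0(\calO_S(\ell-2))$. The sections $h^ps_0$ form a linear subspace which meets $\Lambda$ only in zero, so
\[
\codim\Lambda\ge h^0(\calO_S(\ell-2))\ge\ell(\ell-1)/2.
\]
For $\ell$ large this exceeds the dimension of the space of triples. The union of all the $\Lambda$ is thus contained in a proper closed subset of $H^0(L^p)$, which does not depend on $(S',s')$. This proves the claim.

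Let $s$ lie outside this closed subset, and regard $s,s'$ as elements of $K$ through the trivializations above. By \eqref{E:pde} we have $ds\wedge ds'=0$, so $s'\in K^p(s)$. Neither $s$ nor $s'$ is a $p$-th power, hence $K(s^{1/p})=K(s'^{1/p})$. Both $Y_0$ and $Y_0'$ are the normalization of $S$ in this field. They are therefore isomorphic, and so are their minimal resolutions.
\end{proof}

\end{document}
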